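\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{thm}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\newcommand{\sO}{\mathscr O}
\newcommand{\sT}{\mathscr T}
\newcommand{\sE}{\mathscr E}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\HH}{\mathrm H}
\newcommand{\dd}{\mathrm d}
\newcommand{\Sing}[1]{{#1}_{\mathrm{sg}}}
\newcommand{\lto}{\longrightarrow}
\renewcommand{\phi}{\varphi}
\renewcommand{\theta}{\vartheta}
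\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\ord}{ord}

\title[The Lipman--Zariski conjecture for log canonical varieties]{The Lipman--Zariski conjecture for log canonical varieties in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the log canonical surface singularities with free tangent sheaf in every positive characteristic, with no tameness assumption.
In arbitrary dimension, we show that a log canonical variety with locally free tangent sheaf has depth two at each generic point of its singular locus.
In particular, it is smooth if it is Cohen--Macaulay and regular in codimension two.
For an arbitrary normal variety with locally free tangent sheaf, the depth at these points is at most three.
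In characteristic $p \ge 7$, every Cohen--Macaulay klt counterexample to the Lipman--Zariski conjecture is Lipman's example at the generic points of its singular locus.
\end{abstract}

\maketitle

\section{Introduction}

According to the LZ (= Lipman--Zariski) conjecture, local freeness of the tangent sheaf $\sT_X$ should force a variety $X$ to be smooth~\cite{Lip65}.
Over $\mathbb C$, this is known if the singular locus $\Sing X$ has codimension at least three~\cite{Fle88}, and also if $X$ is log canonical~\cite{Dru14, GK14}.
A counterexample to the general statement has recently been announced~\cite{Ope26}.

In this paper we work over an algebraically closed field $k$ of characteristic $p > 0$.
Here the conjecture already fails for \emph{Lipman's example}
\[ xy - z^m = 0, \qquad p \mid m. \]
Graf~\cite{Gra22} determined all RDPs (= rational double points) with free tangent sheaf.
He also proved that there are no further counterexamples among log canonical surface singularities that are \emph{tame}, meaning that $p$ does not divide the determinant of the intersection matrix of a resolution~\cite[Thm.~1.6]{Gra22}.
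A cubic cone in characteristic three shows that tameness cannot simply be omitted~\cite[Ex.~4.2]{Gra22}.

In higher dimensions, recent work has replaced smoothness by a weaker conclusion.
Kawakami and Sato~\cite[Thm.~C]{KS25} showed that if $\sT_X$ is locally free and $X$ is strongly $F$-regular, or a klt threefold with $p > 41$, then $X$ is locally Frobenius liftable.
Kawakami~\cite[Thm.~G]{Kaw26b} obtained the same conclusion for all normal $F$-pure varieties.
These results leave the following question open.

\begin{ques} \label{question}
Which log canonical singularities in characteristic $p$ violate the LZ conjecture?
\end{ques}

For surfaces we give a complete answer.
The notation for RDPs is that of~\cite{Art77}.

\begin{thm}[LZ conjecture for lc surfaces] \label{surfaces}
Let $(0 \in X)$ be a singular log canonical surface germ, and let $E = E_1 + \dots + E_\ell$ be the reduced exceptional divisor of its minimal resolution.
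Then $\sT_X$ is free if and only if $(0 \in X)$ is one of the following.
\begin{enumerate}
\item An RDP of type $A_{m-1}$ with $p \mid m$, or of type
\[ \begin{array}{ll}
D_{2n}^r \ (0 \le r < n), \ D_{2n+1}^0, \ E_6^0, \ E_7^0, \ E_7^1, \ E_7^2, \ E_8^0, \ E_8^1, \ E_8^2 & (p = 2), \\[.5ex]
E_6^0, \ E_7^0, \ E_8^0 & (p = 3), \\[.5ex]
E_8^0 & (p = 5).
\end{array} \]
\item A simple elliptic singularity with $p \mid E^2$.
\item A cusp with $\ell \ge 2$ such that the numbers $b_i = -E_i^2$, taken in cyclic order, satisfy
\begin{equation} \label{monodromy}
\begin{pmatrix} b_\ell & -1 \\ 1 & 0 \end{pmatrix} \cdots \begin{pmatrix} b_1 & -1 \\ 1 & 0 \end{pmatrix} \equiv \begin{pmatrix} 1 & 0 \\ 0 & 1 \end{pmatrix} \mod p.
\end{equation}
\end{enumerate}
\end{thm}

The first item is quoted from~\cite[App.~A]{Gra22}.
The other two show that tameness is exactly the right condition for simple elliptic singularities, but not for cusps.
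Indeed,~\eqref{monodromy} says that the intersection matrix has corank two modulo~$p$, so the non-tame cusps of corank one still satisfy the conjecture.

Our main result concerns varieties of arbitrary dimension.
It needs no assumption on $p$ and no resolution of singularities beyond dimension two.

\begin{thm}[Depth of counterexamples] \label{depth}
Let $X$ be a normal variety with locally free tangent sheaf, and let $\eta$ be the generic point of an irreducible component of $\Sing X$.
\begin{enumerate}
\item If $X$ is log canonical near $\eta$, then $\depth \sO_{X,\eta} = 2$.
\item The same holds if a neighbourhood of $\eta$ has a flat lifting to $W_2(k)$.
\item In any case, $\depth \sO_{X,\eta} \le 3$.
\end{enumerate}
\end{thm}

This immediately gives a version of Flenner's theorem in positive characteristic.
For local complete intersections such a statement is classical, cf.~\cite[\S8]{Lip65}.

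\begin{cor}[LZ conjecture in higher codimension] \label{codim}
A normal variety $X$ with locally free tangent sheaf is smooth in each of the following cases.
\begin{enumerate}
\item $X$ is log canonical, $S_3$, and regular in codimension two.
\item $X$ is $S_4$ and regular in codimension three. \qed
\end{enumerate}
\end{cor}

Since $K_X$ is Cartier here, one may replace ``log canonical'' by ``$F$-pure''~\cite[Thm.~3.3]{HW02}.
For instance, the LZ conjecture holds for all strongly $F$-regular varieties that are regular in codimension two.
Serre's condition cannot be dropped for any $p$ or in any dimension $\ge 3$ (Example~\ref{cones}), and for $p = 2$ it is needed even for terminal threefolds (Example~\ref{terminal}).

Graf asked in which sense Lipman's example is unique, and showed that it is the only one among RDPs if $p \ge 7$~\cite[Question~1.3 and Thm.~1.4]{Gra22}.
This extends to all dimensions as follows.

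\begin{cor}[Uniqueness of Lipman's example] \label{unique}
Let $X$ be a klt variety in characteristic $p \ge 7$ with locally free tangent sheaf.
Assume that $X$ is $S_3$, which is automatic if $\dim X \le 3$.
Then every component of $\Sing X$ has codimension two.
At its generic point, the completed strict henselization of $X$ is isomorphic to
\[ \kappa[[x, y, z]] / (xy - z^m), \qquad p \mid m, \]
where $\kappa$ is the separable closure of the residue field.
In particular, isolated klt threefold singularities satisfy the LZ conjecture if $p \ge 7$.
\end{cor}

We deduce Theorem~\ref{depth} from the next result.
It says that on log canonical varieties, the failure of the conjecture is always caused by derivations that are not integrable in the sense of Hasse--Schmidt (Definition~\ref{integrable}).

\begin{thm}[LZ conjecture for integrable derivations] \label{HS}
Let $X = \Spec A$ be a log canonical affine variety.
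If the $A$-module $\Der_k(A)$ has a basis consisting of integrable derivations, then $X$ is smooth.
\end{thm}

As in characteristic zero~\cite{Dru14, GK14}, the proof begins by lifting the derivations to a birational model, where they trivialize the logarithmic tangent sheaf.
The residue arguments used over $\mathbb C$ would then only yield congruences modulo~$p$.
We use the formal automorphisms generated by the derivations instead.

\begin{rem}[What remains open]
We do not know whether $\depth \sO_{X,\eta} = 3$ can occur in Theorem~\ref{depth}.
Such an example would be neither log canonical nor liftable to $W_2(k)$.
If there is none, then log canonicity can be removed from Corollary~\ref{codim}(1).
\end{rem}

\section{Basic definitions}

Varieties are integral and of finite type over $k$, and a \emph{surface germ} is the spectrum of the local ring of a normal surface at a closed point.
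The notions \emph{log canonical} and \emph{klt} are defined using the discrepancies of all prime divisors on all normal birational models~\cite[Def.~2.8]{Kol13}.
If $X$ is normal and $\sT_X$ is locally free, then $K_X$ is Cartier and $\det \sT_X = \sO_X(-K_X)$.

Let $(0 \in X)$ be a singular log canonical surface germ with $K_X$ Cartier.
Let $\pi \colon Y \to X$ be its minimal resolution, with reduced exceptional divisor $E$.
By the classification in~\cite[Sec.~3.3]{Kol13}, either $X$ is an RDP or $K_Y + E = \pi^* K_X \sim 0$.
In the latter case $E$ is an elliptic curve, and $X$ is called \emph{simple elliptic}, or else $E$ is a cycle of smooth rational curves or a rational curve with one node, and $X$ is called a \emph{cusp}.

\begin{dfn}[Integrable derivations, cf.~{\cite[\S27]{Mat86}}] \label{integrable}
A derivation $D \in \Der_k(A)$ of a $k$-algebra $A$ is \emph{integrable} if there is a $k$-algebra homomorphism $A \to A[[t]]$ of the form $f \mapsto f + D(f) t + \cdots$.
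\end{dfn}

\begin{dfn}[Formal frames] \label{frame}
Let $X = \Spec A$ be a normal affine variety of dimension $n$, and write $t = (t_1, \dots, t_n)$.
A \emph{formal frame} on $X$ is a $k$-algebra homomorphism
\[ \phi \colon A \lto A[[t]], \qquad \phi(f) = \sum_{\alpha \in \mathbb N^n} \phi_\alpha(f) \, t^\alpha = f + \sum_{i=1}^n D_i(f) \, t_i + \cdots, \]
such that $D_1, \dots, D_n$ is a basis of $\Der_k(A)$.
\end{dfn}

A basis of integrable derivations gives rise to a formal frame, by composing the $n$ homomorphisms from Definition~\ref{integrable}, each in its own variable.
A formal frame extends uniquely to a homomorphism $K \to K[[t]]$, where $K$ is the function field of~$X$.

\begin{dfn}[Stability] \label{stable}
Fix a formal frame $\phi$ on $X$.
A subring of $K$, or an ideal in a stable subring, is \emph{stable} if every $\phi_\alpha$ maps it into itself.
A \emph{stable model} is a projective birational morphism $\pi \colon Y \to X$ from a normal variety that is an isomorphism over the smooth locus of $X$, and such that $Y$ is covered by spectra of stable rings.
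A closed subset of $Y$ is \emph{stable} if its radical ideal is stable on these charts.
We write $E_Y$ for the reduced preimage of $\Sing X$.
\end{dfn}

\section{Logarithmic forms on simple elliptic singularities and cusps}

Throughout this section, $(0 \in X)$ is simple elliptic or a cusp, $\pi \colon Y \to X$ is the minimal resolution, and $\sE = \Omega_Y^1(\log E)$.
If $E$ is irreducible with a node, $\sE$ is defined \'etale locally.
The bundle $\sE$ has rank two and trivial determinant, so it is self-dual.
For cusps, this duality and the restrictions of $\sE$ to the curves $E_i$ are also used in~\cite{KT26}, in order to lift the Frobenius morphism.

Let $\nu_i \colon C_i \to E_i$ be the normalization, and let $N_i \subset C_i$ be the preimage of the nodes of $E$.
Taking the residue along $E_i$ gives an exact sequence
\[ 0 \lto \Omega_{C_i}^1(\log N_i) \lto \nu_i^* \sE \lto \sO_{C_i} \lto 0, \tag{$*$} \]
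whose first term is isomorphic to $\sO_{C_i}$.
For a cusp we have $C_i \cong \mathbb P^1$, and hence $\nu_i^* \sE$ is trivial.

\begin{lem}[Reduction to the exceptional curve] \label{reduction}
The sheaf $\sT_X$ is free if and only if $h^0(E, \sE|_E) = 2$.
\end{lem}

\begin{proof}
We first show that
\begin{equation} \label{vanishing}
\HH^0 \big( E, \sE(mE)|_E \big) = 0 \quad \text{and} \quad \HH^1 \big( E, \sE(-mE)|_E \big) = 0 \qquad \text{for all } m \ge 1.
\end{equation}
We have $E \cdot E_i = -K_Y \cdot E_i \le 0$ for all $i$, with strict inequality for some $i$ because $E^2 < 0$.
By~($*$), a section of $\sE(mE)|_E$ vanishes on each component with $E \cdot E_i < 0$.
Components with $E \cdot E_i = 0$ occur only for cusps, and there $\nu_i^* \sE(mE)$ is trivial.
As $E$ is connected, the section vanishes everywhere.
The second vanishing is Serre dual to the first, since $\omega_E \cong \sO_E$.

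By the first half of~\eqref{vanishing}, every section of $\sE$ on $Y \setminus E$ extends to $Y$.
(This also follows from~\cite[Thm.~6.1]{Gra21}.)
Thus $\pi_* \sE$ is reflexive, and it is the dual of $\sT_X$.
By the second half and the theorem on formal functions, $\HH^1(Y, \sE(-E)) = 0$.
So every section of $\sE|_E$ lifts to $Y$.

If $\sE|_E$ is trivial, then lifting a frame shows that $\sE$ is trivial, and hence $\sT_X$ is free.
Conversely, assume that $\pi_* \sE$ has a basis $\alpha_1, \alpha_2$.
Then $\alpha_1 \wedge \alpha_2$ is a section of $\det \sE \cong \sO_Y$, that is, a function on $X$.
It has no zeros on $X \setminus \{0\}$, so it is a unit and $\sE$ is trivial.

Finally, $\sE|_E$ is trivial if and only if $h^0(E, \sE|_E) = 2$.
In the simple elliptic case, both conditions say that~($*$) splits.
For a cusp, the triviality of the $\nu_i^* \sE$ implies that $\HH^0(E, \sE|_E)$ injects into every fibre of $\sE|_E$, and the claim follows.
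\end{proof}

\begin{prp}[Counting sections] \label{sections}
Let $M = (E_i \cdot E_j)$, regarded as a matrix over $k$.
Then
\[ h^0(E, \sE|_E) = \begin{cases} 1 + \dim \ker M & \text{if $X$ is simple elliptic,} \\ \dim \ker M & \text{if $X$ is a cusp.} \end{cases} \]
\end{prp}

\begin{proof}
Consider the residue map $\rho \colon \HH^0(E, \sE|_E) \to k^\ell$.
At a node with \'etale local equation $uv = 0$, the fibre of $\sE$ has basis $\dd u/u, \dd v/v$.
So the value of a section at a node is given by its residues along the two branches.
It follows that $\ker \rho = \bigoplus_i \HH^0(C_i, \Omega_{C_i}^1)$, and it remains to show that the image of $\rho$ is $\ker M$.

A vector $r = (r_j)$ lies in the image if and only if for each $i$ there is a section of $\nu_i^* \sE$ with residue $r_i$ that takes the values dictated by $r$ at the points of $N_i$.
Fix $i$.
Choose a rational function $f$ on $Y$ with $\operatorname{div} f = E_i + \Delta$, where the support of $\Delta$ contains no component and no node of $E$.
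The desired section has the form $r_i \, \dd f / f + \beta$, where $\beta$ is a rational $1$-form on $C_i$ subject to the following conditions.
\begin{itemize}
\item At a point of $E_i$ on $\Delta$, where $\Delta$ has local equation $g$, it has the same polar part as $-r_i \, \dd \log (g|_{E_i})$.
\item At a point of $E_i \cap E_j$ with $j \ne i$, it has at most a simple pole, with residue $r_j$.
\item It is regular elsewhere, including above a node of $E_i$ itself.
\end{itemize}
A rational $1$-form with prescribed polar parts exists if and only if the residues add up to zero.
As $\Delta \cdot E_i = -E_i^2$, their sum is $\sum_j (E_i \cdot E_j) \, r_j$.
So $r$ lies in the image of $\rho$ exactly if $Mr = 0$.
\end{proof}

\section{Varieties with a formal frame}

In this section, $X = \Spec A$ is a normal affine variety of dimension $n$ with a formal frame $\phi$.
Sums, products, intersections, extensions and contractions of stable ideals are clearly stable.
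The next lemma is standard.
The statement about normalization goes back to Seidenberg~\cite{Sei66}.

\begin{lem}[Permanence of stability] \label{permanence}
Let $B \subset K$ be a stable finitely generated $k$-algebra, and let $J \subset B$ be a stable ideal.
\begin{enumerate}
\item The localizations of $B$, the normalization of $B$, and the rings $B[J/f]$ for $0 \ne f \in J$ are stable.
\item The minimal primes of $J$ are stable.
\item If $J$ is radical, possibly zero, then the radical ideal of the singular locus of $\Spec B/J$ is stable.
\end{enumerate}
In particular, if $Y$ is a stable model, then so is its normalized blowup along any stable closed subset of $E_Y$.
\end{lem}

\begin{proof}
For localizations and for $B[J/f]$, write $\phi(g/f) = (\phi(g)/f) \cdot (\phi(f)/f)^{-1}$.
Both fractions have coefficients in the ring in question, and $\phi(f)/f$ has constant term~$1$.

The $t$-linear continuous extension $\Phi$ of $\phi$ is the identity modulo $(t)$.
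Hence it is an automorphism of each of the rings $K[[t]]$, $B[[t]]$ and $(B/J)[[t]]$.
It permutes the minimal primes $P[[t]]$ of $J[[t]]$, and reducing modulo $(t)$ shows that it fixes each of them.
This proves~(2).

Since $B$ is excellent, the maps $B \to B[[t]]$ and $B/J \to (B/J)[[t]]$ are regular.
So the normalization of $B[[t]]$ is $\overline B[[t]]$, where $\overline B$ is the normalization of $B$.
Likewise, if $I$ is the radical ideal of the singular locus of $B/J$, then $I[[t]]$ is that of $(B/J)[[t]]$.
Both $\overline B[[t]]$ and $I[[t]]$ are therefore preserved by $\Phi$.
\end{proof}

Let $s$ be a finite set of variables, and let $\tau$ be an $n$-tuple in the maximal ideal of $k[[s]]$.
Substituting $t = \tau$ in $\phi$ gives a homomorphism $\psi \colon B \to B[[s]]$ for every stable ring $B$.
We call $\psi$ a \emph{specialization} of $\phi$, and we say that it \emph{preserves} an ideal $J \subset B$ if $\psi(J) \subset J[[s]]$.
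Stable ideals are always preserved.
Power series are evaluated at a point coefficient by coefficient.

\begin{lem}[Logarithmic coordinates] \label{coordinates}
Assume that $X$ is log canonical.
Let $\pi \colon Y \to X$ be a stable model, and let $u_1, \dots, u_n$ be local coordinates at a smooth closed point $y \in Y$ such that $E_Y = \{ u_1 \cdots u_r = 0 \}$ near $y$.
\begin{enumerate}
\item The derivations $D_1, \dots, D_n$ form a basis of $\sT_Y(-\log E_Y)$ at $y$.
\item For any $h_1, \dots, h_n$ in the maximal ideal of $k[[s]]$, there is a specialization $\psi$ of $\phi$ with
\[ \frac{\psi(u_j)}{u_j}(y) = 1 + h_j \quad (j \le r), \qquad \psi(u_j)(y) = h_j \quad (j > r). \]
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{permanence}, the ideals $(u_1), \dots, (u_r)$ of $\sO_{Y,y}$ are stable.
So the $D_i$ are logarithmic vector fields, and
\[ D_1 \wedge \dots \wedge D_n = g \cdot u_1 \cdots u_r \cdot \partial_{u_1} \wedge \dots \wedge \partial_{u_n} \qquad \text{for some } g \in \sO_{Y,y}. \]
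The left-hand side generates $\pi^* \sO_X(-K_X)$.
Hence $g$ has no zeros outside $E_Y$, and for $j \le r$ the discrepancy of $\{ u_j = 0 \}$ equals $-1 - \ord_{u_j} g$.
As $X$ is log canonical, $g$ is a unit.
This proves~(1).

By~(1), the $n$ power series $(\phi(u_j)/u_j)(y) - 1$ for $j \le r$ and $\phi(u_j)(y)$ for $j > r$ have linearly independent linear terms.
They also have no constant terms, so they are formal coordinates on $k[[t]]$.
This implies~(2).
\end{proof}

The following proposition is the key step.
It does not require $X$ to be log canonical.
The idea is that a two-dimensional torus acting on the completion of $X$ would contain a one-parameter subgroup fixing smooth points, and that the frame controls such a subgroup.

\begin{prp}[Eigenvalues of automorphisms] \label{eigenvalues}
Let $x \in Z = \Sing X$ be a closed point at which the reduced scheme $Z$ is smooth.
Let $(R, \fm)$ be the completion of $\sO_{X,x}$, and let $\sigma$ be a $k$-algebra automorphism of $R$.
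For $i = 1, 2$, let $J_i \subset A$ be a stable ideal with $\sigma(J_i R) = J_i R$, and let $\lambda_i \in k^\times$ be an eigenvalue of $\sigma$ on $J_i R / \fm J_i R$.
Then $\lambda_1$ and $\lambda_2$ are multiplicatively dependent.
\end{prp}

\begin{proof}
\emph{Step 1: A grading.}
The generalized eigenspaces of $\sigma$ define a grading of each algebra $R/\fm^l$ by the group $k^\times$.
Call $f \in R$ homogeneous of weight $\lambda$ if all its images in these algebras are.
The transition maps are surjective in each weight, so $\fm$ has homogeneous generators $g_1, \dots, g_N$, say of weights $\mu_1, \dots, \mu_N$.
The group $\Lambda \subset k^\times$ generated by the $\mu_j$ contains all weights of all $R/\fm^l$.
By the Artin--Rees lemma, $J_i R / \fm J_i R$ is a $\sigma$-equivariant, hence graded, subquotient of $R/\fm^l$ for $l \gg 0$.
In particular, $\lambda_1, \lambda_2 \in \Lambda$.

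\emph{Step 2: A curve meeting the smooth locus.}
Put $d = \dim Z < n$.
After reordering, $g_1, \dots, g_d$ restrict to formal coordinates on $Z$.
The ring $R/(g_1, \dots, g_d)$ has positive dimension, and each further generator lowers the dimension by at most one.
So for some $e \ge d$, the ideal $\fa = (g_1, \dots, g_e)$ satisfies $\dim R/\fa = 1$.
Choose a prime $\fp \supset \fa$ with $\dim R/\fp = 1$.
Since $\fa$ and the ideal of $Z$ together generate $\fm$, the prime $\fp \cap A$ is a smooth point of $X$.

We claim that the subgroup $\Lambda_0 \subset \Lambda$ generated by the $\mu_j$ with $g_j \notin \fp$ has rank at most one.
Otherwise, there are generators $g, g' \notin \fp$ with independent weights.
Let $v$ be the valuation of the normalization of $R/\fp$, and put $c = \max \{ v(g), v(g') \}$.
The monomials $g^a (g')^b$ with $a + b \le l$ do not lie in $\fp + \fm^{cl+1}$.
They are therefore nonzero elements of pairwise distinct weights in the graded algebra $R/(\fa + \fm^{cl+1})$.
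So the length of this algebra grows at least quadratically in $l$, which contradicts $\dim R/\fa = 1$.

\emph{Step 3: A one-parameter group fixing the curve.}
Suppose that $\lambda_1$ and $\lambda_2$ are independent.
By Step~2, there is a homomorphism $w \colon \Lambda \to \mathbb Z$ that vanishes on $\Lambda_0$, but not on both $\lambda_1$ and $\lambda_2$.
Multiply the weight $\lambda$ part of $R/\fm^l$ by $(1+s)^{w(\lambda)}$, where $s$ is a single variable, and pass to the limit over $l$.
This defines a $k$-algebra homomorphism $\theta \colon R \to R[[s]]$ that is the identity modulo $s$.
Each $g_j$ is either fixed by $\theta$, or lies in $\fp$ and is multiplied by a power of $1+s$.
Consequently,
\begin{equation} \label{fixed curve}
\theta(f) \equiv f \mod \fp[[s]] \qquad \text{for all } f \in R.
\end{equation}

\emph{Step 4: Comparison with the frame.}
There are $\tau_1, \dots, \tau_n \in sR[[s]]$ such that
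\begin{equation} \label{comparison}
\theta(f) = \sum_\alpha \phi_\alpha(f) \, \tau^\alpha \qquad \text{for all } f \in A.
\end{equation}
Indeed, for any $\tau$ both sides are homomorphisms $A \to R[[s]]$, and they agree modulo~$s$.
If they agree modulo $s^m$, then the coefficient of $s^m$ in their difference is a $k$-derivation $A \to R$.
As $R$ is flat over $A$, we have $\Der_k(A, R) = \Der_k(A) \otimes_A R$.
So this derivation equals $\sum_i c_i D_i$ with $c_i \in R$.
Replacing $\tau_i$ by $\tau_i + c_i s^m$ gives agreement modulo $s^{m+1}$, and~\eqref{comparison} follows in the limit.

Next, all $\tau_i$ lie in $\fp[[s]]$.
If not, let $s^m$ be the lowest power of $s$ whose coefficients $c_1, \dots, c_n$ in $\tau_1, \dots, \tau_n$ are not all in $\fp$.
By~\eqref{fixed curve} and~\eqref{comparison}, we have $\sum_i c_i D_i(f) \in \fp$ for all $f \in A$.
But $\fp \cap A$ is a smooth point, so there are $f_1, \dots, f_n \in A$ with $\det \big( D_i(f_j) \big) \notin \fp$.
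This forces all $c_i$ to lie in $\fp$, contrary to our choice.

In particular, $\tau_i \in \fm[[s]]$.
Since $J_1$ and $J_2$ are stable,~\eqref{comparison} now shows that $\theta$ acts trivially on $J_i R / \fm J_i R$ for $i = 1, 2$.
On the nonzero weight $\lambda_i$ part of this space, it acts by $(1+s)^{w(\lambda_i)}$.
Hence $w(\lambda_1) = w(\lambda_2) = 0$, a contradiction.
\end{proof}

\section{Proof of main results}

\subsection*{Proof of Theorem~\ref{surfaces}}

We may assume that $K_X$ is Cartier, since this holds if $\sT_X$ is free and also for every singularity in the list.
If $X$ is an RDP, the statement is contained in the tables of~\cite[App.~A]{Gra22}.
Otherwise, Lemma~\ref{reduction} and Proposition~\ref{sections} apply.
In the simple elliptic case, they show that $\sT_X$ is free if and only if $E^2 = 0$ in $k$.

For a cusp, they show that $\sT_X$ is free if and only if $\dim \ker M = 2$.
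This is impossible for $\ell = 1$.
For $\ell \ge 2$, extend the $b_i$ periodically.
Then $\ker M$ is the space of $\ell$-periodic solutions in $k$ of the recurrence $r_{i+1} = b_i r_i - r_{i-1}$.
It has dimension two exactly if every solution is $\ell$-periodic, and this is condition~\eqref{monodromy}. \qed

\subsection*{Proof of Theorem~\ref{HS}}

Fix a formal frame $\phi$, and suppose that $Z = \Sing X$ is nonempty.
After shrinking $X$, we may assume that $Z$ is smooth and irreducible.
Let $\pi \colon Y \to X$ be the normalized blowup of $Z$.
By Lemma~\ref{permanence}, this is a stable model, and $E = E_Y$ is a stable divisor.
We distinguish two cases.

\medskip

\emph{Case 1: $E$ contains a nonempty stable irreducible closed subset $W$ of codimension at least two in $Y$.}
We first produce two exceptional divisors that cross normally.
Let $Y_1 \to Y$ be the normalized blowup of $W$.
The preimage of $W$ is the support of a Cartier divisor.
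It meets, but does not contain, the strict transform of any component of $E$ through $W$.
So there is a point $\zeta \in Y_1$ of codimension two that lies on at least two components of $E_{Y_1}$.

By~\cite{Lip78}, the two-dimensional scheme $\Spec \sO_{Y_1, \zeta}$ is resolved by finitely many normalized blowups of singular points.
Finitely many further blowups, at singular points of the reduced preimage of $Z$, turn this preimage into a simple normal crossing divisor.
Inductively, every step is induced by a stable model $Y'$: the closure of the next centre is a component of the singular locus of $Y'$ or of $E_{Y'}$, and so it is stable.
In the resulting resolution of $\Spec \sO_{Y_1, \zeta}$, the preimage of $Z$ is connected and has at least two components.
Thus, changing notation, we have a stable model $Y$ and a subvariety $F \subset Y$ of codimension two such that near the generic point of $F$, the variety $Y$ is smooth and $E_Y = \{ u_1 u_2 = 0 \}$, where $u_1, u_2$ generate the ideal of $F$.

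For $f \in K^\times$, let $a = \ord_{u_1} f$, and let $b$ be the order along $F$ of $(f/u_1^a)|_{\{u_1 = 0\}}$.
The homomorphism $K^\times \to \mathbb Z^2$, $f \mapsto (a, b)$, is surjective.
Hence there are $f_1, f_2 \in A$ whose images $(a_1, b_1), (a_2, b_2) \in \mathbb N^2$ are linearly independent.
Choose a general closed point $y \in F$, with maximal ideal $\fn \subset \sO_{Y,y}$.
Let $\fm \subset A$ be the ideal of $x = \pi(y) \in Z$.
In $\sO_{Y,y}$, consider the ideals
\[ \fb_i = u_1^{a_i} \cdot \big( u_1, u_2^{b_i} \big) \quad \supset \quad \fb_i' = u_1^{a_i} \cdot \big( (u_1) + u_2^{b_i} \fn \big). \]
The quotient $\fb_i / \fb_i'$ is one-dimensional and spanned by $u_1^{a_i} u_2^{b_i}$.
As $y$ is general, it is also spanned by $f_i$.
So the stable ideal $J_i = A \cap \fb_i$ admits a natural surjection $J_i / \fm J_i \to \fb_i / \fb_i'$.

Complete $u_1, u_2$ to local coordinates at $y$, and apply Lemma~\ref{coordinates}(2) with $h_1 = s_1$, $h_2 = s_2$ and $h_j = 0$ for $j > 2$.
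The resulting specialization $\psi$ preserves $\fn$ and all stable ideals.
Hence it preserves $\fm$, $J_i$, $\fb_i$ and $\fb_i'$.
On $\fb_i / \fb_i'$, it acts as multiplication by
\[ \lambda_i = (1 + s_1)^{a_i} (1 + s_2)^{b_i}. \]
Let $L$ be an algebraic closure of the fraction field of $k[[s_1, s_2]]$.
Being the identity modulo $(s_1, s_2)$, the map $\psi$ induces compatible automorphisms of the algebras $(A/\fm^l) \otimes_k k[[s_1, s_2]]$.
After extending scalars and passing to the limit, we get an $L$-algebra automorphism $\sigma$ of the completed local ring of $X_L$ at $x$.
It preserves the extension of $J_i$, and $\lambda_i$ is one of its eigenvalues on $(J_i / \fm J_i) \otimes_k L$.
But $\lambda_1$ and $\lambda_2$ are multiplicatively independent.
This contradicts Proposition~\ref{eigenvalues}, applied over $L$ to $X_L$ and the base change of $\phi$.

\medskip

\emph{Case 2: There is no such $W$.}
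Then $Y$ and $E$ are smooth, because their singular loci are stable.
By Lemma~\ref{coordinates}(1), the middle term of the exact sequence of vector bundles
\[ 0 \lto \sO_E \lto \sT_Y(-\log E)|_E \lto \sT_E \lto 0 \]
is trivial.
Fix a closed point $x \in Z$ with ideal $\fm \subset A$, and let $V$ be an irreducible component of the fibre $Y_x$, with its reduced structure.
It is a projective variety of dimension at least $n - 1 - \dim Z \ge 1$.
Since regular functions on $V$ are constant, $\sT_E|_V$ is trivial.
A nonzero derivation of $\sO_V$ defines a nonzero section of $\sT_E|_V$, so it vanishes nowhere.

It follows that \emph{every action of a smooth connected linear algebraic group on $V$ is trivial}.
Otherwise the image of the group in the group scheme $\Aut(V)$ would contain a copy of $\mathbb G_a$ or $\mathbb G_m$.
The Lie algebra of $\Aut(V)$ is the space of derivations of $\sO_V$, so this subgroup would yield a nonzero derivation.
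That derivation would have a zero, by Borel's fixed point theorem.

We now construct a nontrivial action.
Let $I \subset A$ be the ideal of $Z$.
For $d \gg 0$, the variety $Y$ is the blowup of the stable ideal $J = \HH^0(Y, I^d \sO_Y) \subset A$.
Thus
\[ Y_x = \Proj \bigoplus_{m \ge 0} J^m / \fm J^m \; \subset \; \mathbb P(J / \fm J). \]
Let $G$ be the reduced identity component of the stabilizer of $Y_x$ in $\mathrm{GL}(J / \fm J)$.
It is smooth and connected, so it acts on $V$.

Choose a non-constant arc $\gamma \colon \Spec k[[s]] \to V$, centred at a closed point $y$.
Choose coordinates $u_1, \dots, u_n$ on $Y$ at $y$ with $E = \{ u_1 = 0 \}$.
By Lemma~\ref{coordinates}(2), there is a specialization $\psi$ with $\psi(u_j)(y) = \gamma^* u_j$ for all $j$, where for $j = 1$ both sides are zero.
Hence
\[ \psi(f)(y) = \gamma^* f \qquad \text{for all } f \in \sO_{Y,y}. \]
The right-hand side vanishes for $f \in \fm$, so $\psi$ preserves $\fm$.
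Therefore $\psi$ induces a graded automorphism of $\bigoplus_m (J^m / \fm J^m) \otimes_k k[[s]]$ that is the identity modulo $s$.
As $k[[s]]$ is a domain, this automorphism is a point of $G(k[[s]])$.
The displayed equation, applied to quotients of generators of $J$, says that it takes the constant arc at $y$ to $\gamma$.
So $G$ acts nontrivially on $V$, a contradiction.

\medskip

Both cases are impossible, and hence $X$ is smooth. \qed

\subsection*{Proof of Theorem~\ref{depth}}

Put $\delta = \depth \sO_{X,\eta}$.
By normality, $\delta \ge 2$.
After shrinking $X$ around $\eta$, we may assume that $X = \Spec A$ is affine, that $\sT_X$ is free, and that $Z = \Sing X$ is irreducible, with ideal $I$.
For $i < \delta$, the finitely generated modules $\operatorname{Ext}_A^i(A/I, A)$ vanish at $\eta$, so we may also assume that they are zero.
Then $\HH_Z^i(X, \sO_X) = 0$ for $i < \delta$.
For $U = X \setminus Z$, this means that
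\[ \HH^0(U, \sO_U) = A \qquad \text{and} \qquad \HH^j(U, \sO_U) = 0 \quad \text{for } 1 \le j \le \delta - 2. \]
Suppose from now on that $\delta \ge 3$.
As $\sT_U$ is trivial, we have $\HH^1(U, \sT_U) = 0$.

\emph{Proof of \textup{(1)}.}
Consider a homomorphism of sheaves of $k$-algebras $\sO_U \to \sO_U[t]/(t^m)$ that is the identity modulo $t$.
Since $U$ is smooth, its local lifts to $\sO_U[t]/(t^{m+1})$ form a torsor under $\sT_U$.
So there is a global lift.
Starting from $f \mapsto f + D(f) t$ and taking global sections in the limit, we see that every $D \in \Der_k(A)$ is integrable.
If $X$ is log canonical, then it is smooth by Theorem~\ref{HS}, which is absurd.

\emph{Proof of \textup{(2)}.}
We only assume that $U$ lifts to $W_2(k)$.
The obstruction to lifting the Frobenius morphism $\mathrm{Fr}$ lies in $\HH^1(U, \mathrm{Fr}^* \sT_U) = \HH^1(U, \sO_U)^{\oplus \dim X} = 0$, see~\cite[Appendix]{MS87}.
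A smooth variety that lifts to $W_2(k)$ together with its Frobenius is $F$-split: the lifting splits the Cartier operator $\mathrm{Fr}_* \omega_U \to \omega_U$ by~\cite[Thm.~2]{BTLM97}, and this operator is dual to $\sO_U \to \mathrm{Fr}_* \sO_U$.
By normality, the splitting extends from $U$ to $X$.
A normal $F$-pure variety with Cartier canonical divisor is log canonical~\cite[Thm.~3.3]{HW02}.
So we again have a contradiction, by~(1).

\emph{Proof of \textup{(3)}.}
If $\delta \ge 4$, then $\HH^2(U, \sT_U) = 0$.
This group contains the obstruction to lifting $U$ to $W_2(k)$, and so the proof of~(2) applies. \qed

\medskip

Depth conditions are used in a related way in~\cite{Kaw26a} and~\cite[Sec.~3]{KS25}, where they give the surjectivity of the reflexive Cartier operator.

\subsection*{Proof of Corollary~\ref{unique}}

Klt threefolds in characteristic $p \ge 7$ are Cohen--Macaulay by~\cite{ABL22}, which justifies the claim about $\dim X \le 3$.
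Let $\eta$ be a generic point of $\Sing X$.
It has codimension two by Theorem~\ref{depth}(1).
Being Gorenstein and klt, $\sO_{X,\eta}$ is a rational double point, possibly with imperfect residue field.
So is its completed strict henselization $R$.
Thus $R$ is klt, and $R = S/(f)$ with $S = \kappa[[x, y, z]]$ and $f$ of order two.

We claim that some $k$-derivation $D$ of $\sO_{X,\eta}$ does not preserve the maximal ideal~$\fm$.
Otherwise all derivations lift to the blowup $Y$ of $\fm$ and preserve $\fm \sO_Y$.
The scheme $Y$ is normal~\cite[Prop.~8.1]{Lip69}, and its closed fibre is a conic.
So at a generic point of that fibre we have $\fm \sO_Y = (u^e)$, where $u$ is a uniformizer and $e \le 2 < p$.
A derivation preserving $(u^e)$ then preserves $(u)$.
As in the proof of Lemma~\ref{coordinates}, the divisor $\{ u = 0 \}$ has discrepancy at most $-1$.
This contradicts the klt assumption and proves the claim.

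Extend $D$ to $R$ and lift it to $S$.
The latter is possible because $S$ is regular and $F$-finite, so that $\Omega_S^1$ is free.
Then $D(f) \in (f)$, and $D$ does not preserve the maximal ideal $\fm_S$.

Suppose that the quadratic part of $f$ has rank one.
After rescaling $D$ and changing coordinates, we may assume that $D(x) = 1$ and $f \in (x, y^2, yz^2, z^3)$.
The truncated exponential
\[ \varepsilon \colon S \lto S/(x^p), \qquad \varepsilon(g) = \sum_{i=0}^{p-1} \frac{(-x)^i}{i!} D^i(g), \]
is a ring homomorphism.
It is the identity modulo $x$, it kills $x$, and it sends $f$ to a unit multiple of $f$.
Replacing $y, z$ by lifts of $\varepsilon(y), \varepsilon(z)$, we obtain $f \in (x^p, y^2, yz^2, z^3)$.
So $f$ has order at least $6$ if $x, y, z$ are given the weights $1, 3, 2$.
Also, $y^2$ must occur in $f$.
By Weierstrass preparation and completing the square, $R$ is a double cover $y^2 = h(x, z)$, where $h$ has weighted order at least $6$.
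The monomial valuation with weights $1, 2$ has log discrepancy at most $3 - 6/2 = 0$ for the pair $\big( \Spec \kappa[[x, z]], \frac12 \operatorname{div} h \big)$.
As $p \ne 2$, the ramification formula shows that $R$ is not klt, a contradiction.

Hence the quadratic part of $f$ has rank at least two.
Since $\kappa$ is separably closed, $p \ne 2$ and $R$ is normal, the splitting lemma allows us to assume that $f = xy - z^m$ for some $m \ge 2$.
We then have
\[ y D(x) + x D(y) - m z^{m-1} D(z) \in (xy - z^m). \]
If $p \nmid m$, then setting $x = y = 0$ gives $D(z) \in \fm_S$, and comparing linear terms gives $D(x), D(y) \in \fm_S$.
So $D$ would preserve $\fm_S$.
Therefore $p \mid m$. \qed

\begin{exm}[Cusps]
For a cycle of three curves, condition~\eqref{monodromy} says that $b_1 \equiv b_2 \equiv b_3 \equiv -1 \bmod p$.
For a cycle of two curves, it says that $p = 2$ and that $b_1, b_2$ are even.
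In particular, for odd $p$ a cusp with $(b_1, b_2) = (2, p+2)$ satisfies the LZ conjecture, although its intersection matrix has determinant $2p$.
\end{exm}

\begin{exm}[Sharpness of Corollary~\ref{codim}] \label{cones}
Let $p$ and $n \ge 2$ be arbitrary.
Let $B$ be an abelian variety of dimension $n - 1$ with an ample line bundle $\mathscr L$, and put $X = \Spec \bigoplus_{m \ge 0} \HH^0(B, \mathscr L^{pm})$.
The total space $Y$ of $\mathscr L^{-p}$ is a resolution of $X$, whose exceptional divisor $E$ is the zero section.
The bundle $\Omega_Y^1(\log E)$ is the pullback of the Atiyah extension of $\sO_B$ by $\Omega_B^1$.
The class of this extension is $\pm p \cdot c_1(\mathscr L) = 0$, so $\Omega_Y^1(\log E)$ is trivial.
Hence $\sT_X$ is free and $K_Y + E \sim 0$.
Thus $X$ is an isolated log canonical singularity of dimension $n$ that violates the LZ conjecture.
\end{exm}

\begin{exm}[Small characteristics] \label{terminal}
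Let $p = 2$, and let $X$ be the quotient of $\mathbb G_m^3$ by the involution $(x_1, x_2, x_3) \mapsto (x_1^{-1}, x_2^{-1}, x_3^{-1})$.
Totaro proved that $X$ is terminal and not Cohen--Macaulay~\cite[Thm.~5.1]{Tot19}.
The involution has a single fixed point, and it sends $x_i \partial_{x_i}$ to $-x_i \partial_{x_i} = x_i \partial_{x_i}$.
So these three vector fields descend to a basis of $\sT_X$, and $X$ is an isolated terminal counterexample to the LZ conjecture.
For each $p \le 5$, the products of $E_8^0$ with affine spaces show that the bound on $p$ in Corollary~\ref{unique} is optimal, even for Cohen--Macaulay varieties.
\end{exm}

\end{document}
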